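\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\mP}{\mathcal{P}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\VC}[1]{\mathcal{VC}_{#1}}
\newcommand{\PM}{\mathcal{PM}}
\newcommand{\HAM}{\mathcal{HAM}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\E}{\mathbf{E}}

\title{A short proof of the hitting time theorems\\ for Maker-Breaker games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ben-Shimon, Ferber, Hefetz and Krivelevich proved that, with high probability, the random graph process becomes a win for Maker in the $k$-vertex connectivity, perfect matching and Hamiltonicity games precisely when its minimum degree reaches $2k$, $2$ and $4$, respectively. We give a short proof of all three theorems. The first few edges to arrive at each vertex are grouped in fours, and a pairing strategy gives Maker an edge from each group. A single union bound shows that every such selection expands. The resulting strategies take $O(n)$ moves, and also produce edge-disjoint Hamilton cycles and perfect matchings at the appropriate hitting times.
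\end{abstract}

\section{Introduction}
A \emph{Maker-Breaker game} is played on a finite set, the \emph{board}. The two players alternately claim one free element, with Breaker moving first. Maker tries to collect one of a prescribed family of winning sets, and Breaker tries to stop him. For background on these games see \cite{Beck,HKSSbook}.

\subsection{Maker-Breaker games on graphs}
Our board is always the edge set of a graph $G$. For an increasing graph property $\mP$, we write $G\in\mM_{\mP}$ if Maker can force the spanning subgraph formed by his edges to have $\mP$. The properties of interest are $k$-vertex connectivity ($\VC{k}$), containing a perfect matching ($\PM$), and containing a Hamilton cycle ($\HAM$). The property of having minimum degree at least $k$ is denoted by $\delta_k$.

\subsection{Random graphs}
Let $V=\{1,\dots,n\}$, and give each edge $e$ of the complete graph on $V$ an independent uniform \emph{weight} $x_e\in[0,1]$. Inserting the edges in increasing order of weight yields the \emph{random graph process} $\tG=(G_t)$, where $G_t$ has $t$ edges. The \emph{hitting time} $\tau(\tG;\mP)$ is the least $t$ with $G_t\in\mP$. The edges of weight at most $q$ form a graph $G(q)$, which is one of the graphs $G_t$ and has the binomial distribution $\mathcal{G}(n,q)$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$.

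\subsection{Motivation and previous results}
If a vertex has degree less than $2k$, then Breaker, by playing there for as long as he can, leaves Maker fewer than $k$ of its edges. Consequently,
\begin{equation}\label{e:lower}
\tau(\tG;\mM_{\mP})\ge\tau(\tG;\delta_{2k})\qquad\text{whenever $\mP$ implies $\delta_k$.}
\end{equation}
Stojakovi\'c and Szab\'o \cite{SS} conjectured that w.h.p.\ this bound is attained for perfect matchings and for Hamilton cycles. Hefetz, Krivelevich, Stojakovi\'c and Szab\'o \cite{HKSS} found the sharp threshold of the Hamiltonicity game. Both conjectures were then proved by Ben-Shimon, Ferber, Hefetz and Krivelevich \cite{BFHK}, who also treated $k$-vertex connectivity.

Most of the work in \cite{BFHK} goes into letting Maker build a sparse expander. The edge distribution of the board is estimated separately for small and for large sets. The board is then thinned at random and split at random, with correlation inequalities protecting the minimum degree. Maker plays a degree game on one part and an Erd\H{o}s--Selfridge strategy on the other.

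\subsection{Our results}
We give a new proof of the three main theorems of \cite{BFHK}.

\begin{mainthm}\label{t:conn}
Let $k\ge1$ be fixed. Then w.h.p.\ $\tau(\tG;\mM_{\VC{k}})=\tau(\tG;\delta_{2k})$.
\end{mainthm}
\begin{mainthm}\label{t:pm}
Let $n$ be even. Then w.h.p.\ $\tau(\tG;\mM_{\PM})=\tau(\tG;\delta_{2})$.
\end{mainthm}
\begin{mainthm}\label{t:ham}
W.h.p.\ $\tau(\tG;\mM_{\HAM})=\tau(\tG;\delta_{4})$.
\end{mainthm}

The idea is to read Maker's expander off the order in which the edges arrive. At each vertex, cut the first $4d$ edges into $d$ groups of four, where $d$ is a constant. An edge lies in at most two groups, so a pairing strategy wins an edge from each group. The order of arrival at a single vertex is uniformly random, and the dependence between vertices costs only a square root, by the Cauchy--Schwarz inequality. One union bound then shows that \emph{every} selection expands, for all set sizes up to $n/4$. This replaces the edge distribution estimates, the thinning, the splitting and both auxiliary games. We also need no bound on the number of low-degree vertices, no transfer between random graph models, and no Berge--Tutte formula. Apart from textbook facts, the only result we quote without proof is P\'osa's lemma.

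The outer scheme is still that of \cite{BFHK}: treat the low-degree vertices separately, build a sparse expander, and add boosters. Properties (P2) and (P4) below, and the union bound behind (P4), are adapted from there. The graph formed by the first few edges at each vertex is the nearest neighbor graph studied by Cooper and Frieze \cite{CF}. Johansson \cite{Joh} and Frieze, Krivelevich and Michaeli \cite{FKM} used it as a sparse expander in hitting time results without an opponent. Krivelevich \cite{Kri11} let Maker build an expander in $K_n$ in linearly many moves by choosing random edges at each vertex; see \cite{FGKN} for a version on random boards. The pairing criterion we use is due to Hales and Jewett \cite{HJ}, and the square root bound is a case of Finner's inequality \cite{Fin}. What we add is the grouping of the first edges, which allows these two tools to produce the expander directly.

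\subsection{Organization}
Section~\ref{s:prelim} collects the tools. Section~\ref{s:game} describes Maker's strategy under four assumptions on the process, and Section~\ref{s:random} shows that they hold w.h.p. The theorems are deduced in Sections~\ref{s:connpm} and~\ref{s:ham}. Section~\ref{s:general} extends them to edge-disjoint Hamilton cycles and perfect matchings.

\section{Preliminaries}\label{s:prelim}
We use two bounds on the lower tail of $X\sim\Bin(m,q)$, whose mean we denote by $\mu$. The first is Chernoff's bound $\Pr[X\le\mu/2]\le e^{-\mu/8}$. The second is that, if $t$ is constant and $\mu=(3/2+o(1))\ln n$, then
\begin{equation}\label{e:tail}
\Pr[X\le t]\le(t+1)\mu^te^{-q(m-t)}=n^{-3/2+o(1)}.
\end{equation}
Dependence between vertices is handled by the following inequality.

\begin{lem}[Finner \cite{Fin}]\label{l:finner}
For each $v\in S\subseteq V$, let $A_v$ be an event determined by the weights of the edges at $v$. Then $\Pr[\bigcap_{v\in S}A_v]\le\prod_{v\in S}\Pr[A_v]^{1/2}$.
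\end{lem}
\begin{proof}
Let $f_v$ be the indicator of $A_v$ for $v\in S$, and let $f_v=1$ otherwise. We integrate $\prod_vf_v$ over one weight at a time. The weight of $e=uw$ appears only in $f_u$ and $f_w$, and
$$\int f_uf_w\,dx_e\le\Big(\int f_u^2\,dx_e\Big)^{1/2}\Big(\int f_w^2\,dx_e\Big)^{1/2}.$$
Replace $f_u$ and $f_w$ by the two factors on the right. This eliminates $x_e$, does not decrease $\E\prod_vf_v$, and preserves every $\E f_v^2$. Once all weights are eliminated, each $f_v$ has become the constant $(\E f_v^2)^{1/2}$.
\end{proof}

\subsection{Notation}
For a graph $H$ and a vertex set $S$, we write $H[S]$ for the induced subgraph and $N_H(S)$ for the set of vertices outside $S$ with a neighbor in $S$. The minimum degree of $H$ is $\delta(H)$. Throughout, $n$ is large compared with all constants.

\subsection{Pairing strategies}
\begin{lem}[Hales and Jewett \cite{HJ}]\label{l:pairing}
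Let $F_1,\dots,F_m$ be subsets of the board such that, for every $j$, any $j$ of them cover at least $2j$ elements. Then Maker can claim an element of each $F_i$ within $m$ moves.
\end{lem}
\begin{proof}
Hall's theorem, applied to two copies of each set, gives disjoint pairs $P_i\subseteq F_i$. Call a pair \emph{open} if Maker owns neither of its elements. If Breaker has just played in an open pair, Maker takes its other element; otherwise he plays in any open pair. After each of his moves there is one open pair fewer, and all open pairs are untouched.
\end{proof}

\subsection{Expanders and boosters}
\begin{defn}
An \emph{expander} is a graph $\Gamma$ on a non-empty subset of $V$ such that $|N_\Gamma(S)|\ge2|S|$ for all $S\subseteq V(\Gamma)$ with $|S|\le n/4$. A \emph{booster} of a graph $\Gamma$ is a non-adjacent pair of its vertices whose addition as an edge makes $\Gamma$ Hamiltonian or increases the length of its longest path.
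\end{defn}

\begin{lem}[P\'osa \cite{Pos}; see {\cite[Lemma 1]{Kri11}}, or \cite{Kri16} for a proof]\label{l:posa}
Let $\Gamma$ be a connected non-Hamiltonian graph in which $|N_\Gamma(S)|\ge2|S|$ whenever $|S|\le R$, where $R$ is a positive integer. Then $\Gamma$ has at least $(R+1)^2/2$ boosters.
\end{lem}

Take $R=\lfloor n/4\rfloor$. Each component of an expander has more than $R$ vertices, and hence at least $3R>n/2$ vertices. Thus expanders are connected, and \emph{a non-Hamiltonian expander has at least $n^2/32$ boosters}.

\section{An expander game on the first edges}\label{s:game}
Fix $k\ge1$, and let $d=d(k)>3k$ be a large constant, chosen in Claim~\ref{c:blocks}. Put
$$p=\frac{3\ln n}{4n},\qquad G^-=G(p),\qquad G^+=G(2p).$$
A vertex is \emph{small} if its degree in $G^-$ is less than $4d$, and \emph{large} otherwise. For each $v\in V$, list the vertices $u\ne v$ in increasing order of $x_{uv}$, and cut the first $4d$ entries into $d$ consecutive groups of four. These groups are the \emph{blocks} of $v$. Note that a large vertex is adjacent in $G^-$ to all members of its blocks.

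In this section we assume the following properties.
\begin{itemize}
\item[\textbf{(P1)}] $\delta(G^-)=0$ and $\delta(G^+)\ge2k$.
\item[\textbf{(P2)}] No two distinct small vertices are at distance at most $4$ in $G^+$.
\item[\textbf{(P3)}] For all $S,W\subseteq V$ with $1\le|S|\le n/4$ and $|W|\le3|S|$, some vertex of $S$ has more than $3k$ blocks disjoint from $W$.
\item[\textbf{(P4)}] Every non-Hamiltonian expander $\Gamma\subseteq G^+$ with at most $5dn$ edges has more than $5dn$ boosters among the edges of $G^-$.
\end{itemize}

The board is the graph $G$ reached by the process at time $\tau(\tG;\delta_{2k})$. By (P1) we have $G^-\subseteq G\subseteq G^+$. For each small vertex choose $2k$ of its edges in $G$, and call them its \emph{star}. Let $Z$ be the set of all vertices of the stars, centers included. By (P2), the stars are vertex-disjoint, their leaves are large, and no vertex has $G$-neighbors in two different stars. In particular, each vertex has at most $2k+1$ neighbors in $Z$.

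\begin{defn}
A spanning subgraph $H$ of $G$ is \emph{$j$-good} if it satisfies the following.
\begin{itemize}
\item[\textbf{(M1)}] $H$ contains at least $j$ edges of every star.
\item[\textbf{(M2)}] For every set $S$ of large vertices with $1\le|S|\le n/4$ and every $W\subseteq V$ with $|W|\le3|S|$, some vertex of $S$ has at least $j$ neighbors in $H$ outside $W\cup Z$.
\end{itemize}
\end{defn}

\begin{lem}\label{l:good}
Maker can build a $k$-good graph within $dn$ moves.
\end{lem}
\begin{proof}
For each large vertex $v$ and each block $Q$ of $v$ disjoint from $Z$, form the set of four edges $\{vu:u\in Q\}$. An edge lies in at most two of these sets, one for each endpoint, so any $j$ of them cover at least $2j$ edges. These edges have two large endpoints, and so belong to no star. Split each star into $k$ pairs of edges, and add these pairs to the family. Lemma~\ref{l:pairing} lets Maker claim an edge from every member of the family within $dn$ moves.

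His graph clearly satisfies (M1) with $j=k$. Given $S$ and $W$ as in (M2), property (P3) provides $v\in S$ with at least $3k+1$ blocks disjoint from $W$. At most $2k+1$ of them meet $Z$. Maker has joined $v$ to a vertex in each of the others, which gives $k$ distinct neighbors outside $W\cup Z$.
\end{proof}

\begin{lem}\label{l:expand}
Let $H$ be $1$-good.
\begin{itemize}
\item[(a)] If $U$ is a set of large vertices containing $V\setminus Z$, then $H[U]$ is an expander.
\item[(b)] If $H$ is $2$-good, then $H$ is an expander.
\end{itemize}
\end{lem}
\begin{proof}
For a set $S$ of at most $n/4$ large vertices, let $W(S)$ consist of the vertices of $V\setminus Z$ that have an $H$-neighbor in $S$. Then $|W(S)|\ge3|S|$, since otherwise $W=W(S)$ violates (M2). As large vertices exist, this also shows that $V\setminus Z$ is non-empty.

(a) If $S\subseteq U$ and $|S|\le n/4$, then $N_{H[U]}(S)$ contains $W(S)\setminus S$, which has size at least $2|S|$.

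(b) Consider a set of at most $n/4$ vertices, and let $S$ be its large vertices and $T$ its small ones. By (M1), at least $2|T|$ leaves of stars are $H$-neighbors of $T$. These leaves lie in $Z$, so none is in $W(S)$. Neither the leaves nor $W(S)$ meet $T$. Hence
$$|N_H(S\cup T)|\ge2|T|+|W(S)|-|S|\ge2|T|+2|S|.\qedhere$$
\end{proof}

\begin{lem}\label{l:boost}
Suppose that Maker owns all edges of an expander $\Gamma$, and that at most $(2d-1)n$ rounds have been played. Then within $n$ further moves he can make $\Gamma$ Hamiltonian by adding newly claimed edges inside $V(\Gamma)$.
\end{lem}
\begin{proof}
While $\Gamma$ is not Hamiltonian, Maker claims a booster and adds it to $\Gamma$, which remains an expander. A path has fewer than $n$ edges, so at most $n$ boosters are needed. During this time the two players together own at most $4dn+1\le5dn$ edges. By (P4), a free booster is therefore always available in $G^-\subseteq G$.
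\end{proof}

\section{Properties of the random graph process}\label{s:random}
We now verify (P1)--(P4). The main point is (P3), which involves only the order of the edges and not the hitting time.

\begin{clm}\label{c:blocks}
If $d$ is sufficiently large in terms of $k$, then (P3) holds w.h.p.
\end{clm}
\begin{proof}
Fix $S$ and $W$, and put $s=|S|$ and $y=s/n\le1/4$. By enlarging $W$ we may assume that $|W|=3s$. The list of a vertex $v$ is a uniformly random ordering of $V\setminus\{v\}$. So, given the previous entries, each of its first $4d$ entries lies in $W$ with probability at most $3s/(n-4d)\le3.2y$. Given the previous blocks, a block of $v$ therefore meets $W$ with probability at most
$$1-(1-3.2y)^4\le\min\{13y,\,1-5^{-4}\}\le y^{\alpha},$$
where $\alpha=1/4000$. (Use the first term of the minimum when $y\le13^{-2}$, and the second otherwise.)

Let $A_v$ be the event that at most $3k$ blocks of $v$ are disjoint from $W$. On this event some $d-3k$ blocks all meet $W$. Choose $d$ so large that $d^{3k}\le4^{\alpha(d-3k)-12}$. Since $y\le1/4$, we get
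$$\Pr[A_v]\le d^{3k}y^{\alpha(d-3k)}\le y^{12}.$$
By Lemma~\ref{l:finner}, the pair $(S,W)$ violates (P3) with probability at most $y^{6s}$. The number of pairs with $|S|=s$ is
$$\binom ns\binom n{3s}\le\Big(\frac ey\Big)^s\Big(\frac e{3y}\Big)^{3s}\le y^{-5s}.$$
Thus (P3) fails with probability at most $\sum_{1\le s\le n/4}(s/n)^s\le\sum_{s\ge1}(s/n)4^{1-s}=O(1/n)$.
\end{proof}

\begin{clm}\label{c:small}
Properties (P1) and (P2) hold w.h.p.
\end{clm}
\begin{proof}
It is classical that $\mathcal{G}(n,c\ln n/n)$ has an isolated vertex w.h.p.\ for every fixed $c<1$ (see \cite[Chapter 3]{Bol}). By \eqref{e:tail}, a given vertex has degree less than $2k$ in $G^+$ with probability at most $n^{-3/2+o(1)}$. This proves (P1).

Fix a path with $j\le4$ edges in the complete graph. It lies in $G^+$ with probability $(2p)^j$. If both its ends are small, then $G^-$ contains fewer than $8d$ of the $2(n-j-1)$ pairs joining an end to a vertex off the path. This last event is independent of the weights on the path, and by \eqref{e:tail} has probability at most $n^{-3/2+o(1)}$. So (P2) fails with probability at most
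$$\sum_{j=1}^4n^{j+1}(2p)^jn^{-3/2+o(1)}=n^{-1/2+o(1)}.\qedhere$$
\end{proof}

\begin{clm}\label{c:boosters}
Property (P4) holds w.h.p.
\end{clm}
\begin{proof}
Fix a non-Hamiltonian expander $\Gamma$ with $m\le5dn$ edges. The number of its boosters in $G^-$ is binomial with mean at least $pn^2/32\ge n\ln n/50$. By Chernoff's bound, this number is at most $5dn$ with probability at most $e^{-n\ln n/400}$. Since boosters are non-edges of $\Gamma$, this event is independent of the event $\Gamma\subseteq G^+$. An expander has no isolated vertices, so it is determined by its edge set. Finally,
$$\sum_{m\le5dn}\binom{\binom n2}{m}(2p)^m\le\sum_{m\le5dn}\frac{(n\ln n)^m}{m!}\le e^n(\ln n)^{5dn}=e^{o(n\ln n)},$$
and a union bound over $\Gamma$ completes the proof.
\end{proof}

\section{Hitting time of the $k$-vertex connectivity and perfect matching games}\label{s:connpm}
From now on we assume (P1)--(P4). In view of \eqref{e:lower}, it remains to show in each case that Maker wins on $G$. He always begins by building a $k$-good graph $H$, using Lemma~\ref{l:good}.

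\subsection{$k$-vertex connectivity}
\begin{proof}[Proof of Theorem~\ref{t:conn}]
We show that $H$ is already $k$-vertex-connected. Let $|X|<k$, let $C$ be a component of $H-X$, and let $W$ be the set of large vertices of $C$. By (M1), each small vertex has a large neighbor outside $X$, so $W$ is non-empty.

Suppose that $|W|\le n/2$, and choose $S\subseteq W$ of size $\lceil|W|/3\rceil\le n/4$. By (M2), some vertex of $S$ has $k$ neighbors outside $W\cup Z$. One of them avoids $X$, and is then a large vertex of $C$ outside $W$, a contradiction. So every component of $H-X$ has more than $n/2$ vertices, and there is only one.
\end{proof}

\subsection{Perfect matching}
\begin{proof}[Proof of Theorem~\ref{t:pm}]
Take $k=1$. One edge of $H$ from each star gives a matching that covers all small vertices and lies inside $Z$. Let $U$ be the set of uncovered vertices; it has even size. By Lemma~\ref{l:expand}(a), $H[U]$ is an expander, so by Lemma~\ref{l:boost} Maker can obtain a cycle with vertex set $U$. Alternate edges of this cycle complete the perfect matching.
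\end{proof}

\section{Hitting time of the Hamiltonicity game}\label{s:ham}
\begin{proof}[Proof of Theorem~\ref{t:ham}]
Take $k=2$. By Lemma~\ref{l:expand}(b), $H$ is an expander on the whole of $V$. By Lemma~\ref{l:boost}, Maker can make it Hamiltonian.
\end{proof}

\section{Remarks on generalizations}\label{s:general}
Extensions of Theorems~\ref{t:pm} and~\ref{t:ham} to several edge-disjoint matchings or cycles are stated in \cite{BFHK}, with a sketch of proof for cycles. Both are contained in the following theorem.

\begin{mainthm}\label{t:disjoint}
Fix integers $a,b\ge0$ with $k:=2a+b\ge1$, and let $n$ be even if $b>0$. Let $\mP$ be the property of containing $a$ Hamilton cycles and $b$ perfect matchings, all pairwise edge-disjoint. Then w.h.p.\ $\tau(\tG;\mM_{\mP})=\tau(\tG;\delta_{2k})$.
\end{mainthm}
\begin{proof}
The lower bound is \eqref{e:lower}. For the upper bound, Maker builds a $k$-good graph $H$, and then the cycles and matchings one at a time. Let $F$ be the union of those already built, a $j$-regular graph. Directly from the definition, $H\setminus F$ is $(k-j)$-good. We have $k-j\ge2$ if a cycle is still required, and $k-j\ge1$ if a matching is. Maker can therefore follow the proof of Theorem~\ref{t:ham} or Theorem~\ref{t:pm} with $H\setminus F$ in place of $H$. Lemma~\ref{l:boost} applies, since at most $(d+k-1)n\le(2d-1)n$ rounds have been played. The new cycle or matching uses only edges of $H\setminus F$ and newly claimed edges, so it is edge-disjoint from $F$.
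\end{proof}

In all four theorems Maker wins within $(d+k)n$ moves, which is optimal up to a factor depending only on $k$.

\end{document}
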